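\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\title{Local embeddings and the Quot scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14A20, 14C05, 14D22, 14D23}
\keywords{Quot scheme, non-separated spaces, unramified morphisms, Weil restriction}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ann}{ann}
\newcommand{\calO}{\mathscr{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Coh}[1]{\mathscr{C}oh_{#1}}
\newcommand{\LCoh}[1]{\mathscr{C}oh^{\mathrm{le}}_{{#1}/S}}
\newcommand{\LCohn}[1]{\mathscr{C}oh^{\mathrm{le},n}_{{#1}/S}}
\newcommand{\LQuot}{\mathscr{Q}uot^{\mathrm{le}}_{F/S}}
\newcommand{\LQuotn}{\mathscr{Q}uot^{\mathrm{le},n}_{F/S}}
\newcommand{\Quot}{\underline{\mathrm{Quot}}_{F/S}}
\newcommand{\Quotn}[1]{\underline{\mathrm{Quot}}^{#1}_{F/S}}

\newtheorem{summary}{Theorem}
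\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{ex}[subsection]{Example}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}

\begin{document}

\begin{abstract}
We consider sheaves whose supports are proper and map to an ambient space by local embeddings. We show that they form an algebraic stack for every scheme, every quasi-separated algebraic space, and every algebraic stack with quasi-compact and separated diagonal. The Quot functor of any quasi-coherent sheaf thereby becomes a formally \'etale subfunctor of a Deligne--Mumford stack. For quasi-separated algebraic spaces we determine exactly when the Quot functor is itself an algebraic space.
\end{abstract}

\maketitle

\section*{Introduction}

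In this article we study the Quot functor on spaces that are not separated. Our tool is the notion of a \emph{locally embedded sheaf}, a sheaf whose support need not be a subspace of the ambient space, but is only unramified over it.

Let $F$ be a quasi-coherent sheaf on $X\to S$. We write $\Quot$ for Grothendieck's functor of flat and properly supported quotients of $F$, and $\Quotn{n}$ for the part where the quotients have relative length $n$. Representability is due to Grothendieck for projective schemes \cite{FGA}, and to Artin for separated algebraic spaces locally of finite presentation \cite{Art69,Art74}. Skjelnes \cite{Skj} showed that $\Quotn{n}$ is a separated algebraic space for every separated morphism of algebraic spaces, without any finiteness assumption. Building on \cite{OS,Ols,Lie,Hal17}, Hall and Rydh \cite{HR15} extended this to supports of any dimension and to stacks with finite diagonal. Rydh \cite[Theorem 5.1]{Ryd23} extended it further, to all separated morphisms of algebraic stacks.

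Separatedness is the one hypothesis that remains, and it cannot simply be omitted. Lundkvist and Skjelnes \cite{LS} showed that the Hilbert functor of a non-separated scheme has formal deformations that are not effective. On the line with two origins, for instance, a point moving away from one origin has a graph that is not closed, and two points starting at the two origins can move along the same path.

For the Hilbert functor there is a remedy: one replaces closed immersions by quasi-finite maps. The resulting Hilbert stack is algebraic for finite families \cite{RydHilb}, and in general when $X$ has quasi-compact and separated diagonal and affine stabilisers \cite{HR14,HR15}. We know of no counterpart for sheaves. The support of a flat sheaf need not be flat, so it does not define a point of the Hilbert stack.

A locally embedded sheaf over an $S$-scheme $T$ is an unramified morphism $j\colon Z\to X_T$ together with a sheaf $E$ on $Z$, having support $Z$, that is flat and proper over $T$ (Definition \ref{def}). These objects form a stack $\LCoh{X}$. Those of relative length $n$ form a substack $\LCohn{X}$. We will use the following condition on a morphism $X\to S$ from an algebraic stack to an algebraic space.
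\begin{itemize}
\item[$(\Delta)$] $X$ is covered by open substacks whose diagonals over $S$ are quasi-compact and separated.
\end{itemize}
It holds for all schemes, all quasi-separated algebraic spaces, and all separated algebraic stacks. It involves no finiteness condition and no restriction on the stabilisers.

\begin{summary}
If $X\to S$ satisfies $(\Delta)$, then $\LCoh{X}$ is an algebraic stack. The stack $\LCohn{X}$ is algebraic for every morphism of algebraic spaces $X\to S$.
\end{summary}

Adding a surjection $j^*F_T\to E$ to the data gives stacks $\LQuot$ and $\LQuotn$. Grothendieck's functors are the loci where $j$ is a closed immersion.

\begin{summary}
Let $F$ be a quasi-coherent sheaf on $X$. If $X\to S$ satisfies $(\Delta)$, then $\LQuot$ is a Deligne--Mumford stack, and $\Quot$ is a formally \'etale subfunctor of it. The same holds for $\LQuotn$ and $\Quotn{n}$, for every morphism of algebraic spaces $X\to S$.
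\end{summary}

The enlargement thus leaves the deformation theory of Grothendieck's functor unchanged, and it supplies the missing algebraisations. Neither ``quasi-compact'' nor ``separated'' can be dropped from $(\Delta)$, see Examples \ref{tate} and \ref{BG}. For $F=\calO_X$ we obtain the Hilbert stack of unramified morphisms, introduced by Vistoli \cite{Vis}, now without the assumption of affine stabilisers made in \cite{HR14,HR15}.

We then return to Grothendieck's own functor, and replace separatedness by a condition that is both necessary and sufficient. Let $\PP(F)\to X$ be the space of invertible quotients of $F$.

\begin{summary}
Let $X\to S$ be a quasi-separated morphism of algebraic spaces, and $F$ a quasi-coherent sheaf on $X$. The following are equivalent.
\begin{enumerate}
\item $\Quot$ is an algebraic space.
\item $\Quotn{n}$ is an algebraic space for every $n$.
\item $\Quotn{1}$ is an algebraic space.
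\item The graph $\PP(F)\to\PP(F)\times_SX$ is a closed immersion.
\end{enumerate}
\end{summary}

Over a field one may use any single $n\geq1$ in (3). For $F$ of finite type, condition (4) says that the support of $F$ is separated, but in general it is weaker. The implication from (4) to (2) holds for all algebraic spaces, and so contains the theorem of \cite{Skj}.

The separated case is an input to our proofs. As in \cite{Skj}, we compare sheaves on different spaces by Weil restrictions and module restrictions, and as in \cite{HR15} we remove finiteness assumptions by approximation. The main step is the algebraisation of formal families. Like \cite{HR14}, it starts from a non-separated Chow lemma, and for affine stabilisers it could also be deduced from the existence theorem of \cite[\S4]{HR14}. We prove a Chow lemma that allows proper stabilisers of any dimension, and replace d\'evissage by descent of the \'etale envelopes of \cite{RydEmb}. The necessity of (4) develops the argument of \cite{LS}.

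\section{Unramified morphisms and Weil restrictions}

This section collects what we need about unramified morphisms.

\subsection{Conventions}\label{conv}
Algebraic spaces and stacks are those of \cite{Stacks}. The base $S$ is an algebraic space, and $T$ denotes an $S$-scheme. \'Etale and unramified morphisms are understood to be representable by algebraic spaces, and unramified means locally of finite type with open diagonal. A \emph{thickening} is a surjective closed immersion. A morphism is \emph{topologically proper} if it is quasi-compact, separated and universally closed. We use the following facts.
\begin{enumerate}
\item Pull-back along a thickening is an equivalence between the categories of \'etale morphisms.
\item An unramified and universally closed morphism is finite if it is separated, and is a closed immersion if it is universally injective. In particular, if $Z\subseteq Z'$ is a thickening, then an unramified $Z'\to Y$ is a closed immersion as soon as its restriction to $Z$ is one.
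\item Let $Z\to T$ be of finite type with quasi-compact and separated diagonal. If $Z'\to Z$ is proper and surjective and $Z'\to T$ is proper, then $Z\to T$ is proper.
\item A quasi-compact and quasi-separated stack $X$ over an affine scheme is a filtered limit of finitely presented stacks $X_\lambda$ with affine transition maps. If $X$ is separated, or has separated diagonal, then the $X_\lambda$ can be chosen likewise (\cite{Ryd23} and \cite[Theorem C]{Ryd15}).
\end{enumerate}
For the usual limit arguments on stacks we refer to \cite[Appendix B]{Ryd15}.

\subsection{The \'etale envelope}\label{envelope}
Let $Z\to X$ be unramified. By \cite[Theorem 1.2]{RydEmb} there is an \'etale morphism $W\to X$ with a section $s$, and a closed immersion $Z\to W$ over $X$ whose image is the complement of the open substack $s(X)$. These data are unique up to unique isomorphism and commute with base change. If $Z\to X$ is of finite presentation, then so is $W\to X$. We call $(W,s)$ the \emph{envelope} of $Z$. As $W\to X$ is representable, $W$ has separated diagonal whenever $X$ has.

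\begin{lemma}\label{openlocus}
Let $u\colon Z\to Y$ be a finite unramified morphism of $T$-stacks, with $Z\to T$ universally closed. There is an open $T^\circ\subseteq T$ such that $u_{T'}$ is a closed immersion if and only if $T'\to T$ factors through $T^\circ$.
\end{lemma}

\begin{proof}
The complement $D$ of the diagonal in $Z\times_YZ$ is closed, hence universally closed over $T$. By \ref{conv}(2) we can take for $T^\circ$ the complement of the image of $D$.
\end{proof}

\begin{prop}\label{weil}
Let $Z\to T$ be topologically proper, and let $N\to Z$ be \'etale. The Weil restriction, which sends $T'\to T$ to the set of sections of $N$ over $Z_{T'}$, is an algebraic space \'etale over $T$.
\end{prop}

\begin{proof}
We may assume that $T$ is affine. Suppose first that $Z$ is integral over a projective $T$-scheme. Regard $N$ as a sheaf of sets on the small \'etale site of $Z$. Its direct image on $T$ commutes with arbitrary base change \cite[VIII 5.6, XII 5.1]{SGA4}. The corresponding \'etale space therefore represents the Weil restriction.

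In general, \ref{conv}(4) gives an affine morphism $Z\to Z_1$ with $Z_1$ separated and of finite presentation over $T$. By \cite[Theorem 1.1]{Ols} there is a proper surjection $Y_1\to Z_1$ with $Y_1$ open in a projective $T$-scheme $P$. Put $Z'=Z\times_{Z_1}Y_1$. Then $Z'\to P$ is quasi-affine and universally closed, hence integral, and $Z'\to Z$ is proper and surjective. Choose a cover $Z''\to Z'\times_ZZ'$ of the same kind.

A section of an \'etale morphism is an open substack. Hence sections descend along proper surjections, and their equality can be tested after a surjective base change. The Weil restriction for $Z$ is thus the equaliser of two maps from the Weil restriction for $Z'$ to that for $Z''$, and so it is \'etale over $T$.
\end{proof}

\subsection{Notation}
If $(R,\mathfrak m)$ is a complete noetherian local ring, we put $R_i=R/\mathfrak m^{i+1}$, and a subscript $i$ denotes base change to $R_i$.

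\begin{cor}\label{formalsections}
Let $Z$ be proper over $R$, and let $N\to Z$ be unramified. Every compatible system of sections of $N_i\to Z_i$ comes from a unique section of $N\to Z$.
\end{cor}

\begin{proof}
Let $W$ be the envelope of $N$. Its Weil restriction is \'etale over the henselian ring $R$, so the system comes from a unique section $\sigma$ of $W$. The closed substack $\sigma^{-1}(N)$ contains every $Z_i$. By Krull's intersection theorem it contains a neighbourhood of $Z_0$, and by properness it equals $Z$.
\end{proof}

\section{Parametrising locally embedded sheaves}

We now define the stack of locally embedded sheaves. In this section $X$ is an arbitrary algebraic stack over $S$.

\subsection{Admissible sheaves}
Let $B$ be an $A$-algebra. Following \cite[\S3]{HR15}, a $B$-module is \emph{intrinsically of finite presentation} over $A$ if it is finitely presented over $A[x_1,\dots,x_r]$, for some homomorphism $A[x_1,\dots,x_r]\to B$. This notion is fppf local on source and base.

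We call a quasi-coherent sheaf $E$ on a $T$-stack $Y$ \emph{admissible} if it is flat and intrinsically of finite presentation over $T$, and the closed substack $\Supp(E)$ defined by $\ann(E)$ is topologically proper over $T$. An admissible sheaf is of finite type. Admissibility is stable under base change, local on $T$, and insensitive to push-forward along closed immersions. Note that $\Supp(E_{T'})\subseteq\Supp(E)_{T'}$ is a thickening.

If $Y\to T$ is locally of finite presentation, then admissible means finitely presented, flat and properly supported. In that case the zeroth Fitting ideal of $E$ defines the \emph{Fitting support}. It carries $E$, commutes with base change, and is proper and of finite presentation over $T$.

\subsection{The separated case}\label{known}
Let $Y\to T$ be separated, and let $E$ be admissible on $Y$. The following results are \cite[Theorem 4.4, Theorem 4.2, Corollary 4.3, Proposition 3.5]{HR15}, whose approximation hypothesis always holds by \cite{Ryd23}. For the assertions on finite presentation see \cite[Theorem 8.1]{Hal17} and \cite[Theorem D]{Hal14}.
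\begin{enumerate}
\item The stack $\Coh{Y/T}$ of admissible sheaves is algebraic with affine diagonal. It is locally of finite presentation if $Y$ is.
\item For quasi-coherent $G$, the functor $T'\mapsto\operatorname{Hom}(G_{T'},E_{T'})$ is affine over $T$. It is of finite presentation if $Y$ and $G$ are. In particular, the vanishing of a map $G\to E$ is a closed condition on $T$.
\item For a quasi-coherent $\calO_Y$-algebra $\mathscr A$, the functor of $\mathscr A$-module structures on $E$ is affine over $T$. This is the module restriction of \cite{Skj}.
\item Let $T$ be affine, and let $h\colon Y\to\bar Y$ be affine, with $\bar Y\to T$ separated and of finite presentation. A quasi-coherent sheaf $G$ on $Y$ is admissible if and only if $h_*G$ is.
\end{enumerate}

\begin{defn}\label{def}
A \emph{locally embedded sheaf} on $X$ over $T$ consists of an unramified morphism $j\colon Z\to X_T$ and an admissible sheaf $E$ on $Z$ with $\Supp(E)=Z$. An isomorphism consists of an isomorphism of the supports over $X_T$, and an isomorphism of the sheaves.
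\end{defn}

\subsection{The stack}\label{triples}
An admissible sheaf $E$ on any stack $Y$ unramified over $X_T$ gives a locally embedded sheaf $[Y,E]=(\Supp(E),E)$. We define the pull-back of $(Z,E)$ along $T'\to T$ to be $[Z_{T'},E_{T'}]$, and denote the resulting fibred category by $\LCoh{X}$.

By \ref{envelope}, an object over $T$ is the same as a triple $(W,s,E)$, where $W\to X_T$ is \'etale with a section $s$, and $E$ is an admissible sheaf on $W$ with
$$|\Supp(E)|=|W|\setminus|s(X_T)|.$$
For triples the pull-back is the ordinary base change. It follows by descent that $\LCoh{X}$ is a stack in the \'etale topology.

\begin{prop}\label{push}
Let $g\colon Y\to X$ be unramified. Composition with $g$ defines a map $g_*\colon\LCoh{Y}\to\LCoh{X}$ that is representable and unramified. If $g$ is \'etale, then so is $g_*$.
\end{prop}

\begin{proof}
The fibre over a $T$-valued point $(Z,E)$ sends $T'$ to the set of $X$-morphisms $\Supp(E_{T'})\to Y$. If $g$ is \'etale, then by \ref{conv}(1) this is the Weil restriction of $Z\times_XY\to Z$, and Proposition \ref{weil} applies. If $g$ is a closed immersion with ideal $I$, then the fibre is the vanishing locus of $j^*I_T\otimes E\to E$, which is closed by \ref{known}(2). In general we factor $g$ through its envelope.
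\end{proof}

\begin{cor}\label{diagonal}
The diagonal of $\LCoh{X}$ is representable.
\end{cor}

\begin{proof}
Let $(Z,E)$ and $(Z',E')$ be objects over $T$. By the proposition, applied over the base $T$, the $X_T$-morphisms $\Supp(E_{T'})\to Z'$ are parametrised by an algebraic space $L$ that is unramified over $T$. The universal map $u\colon\Supp(E_L)\to Z'_L$ is an unramified morphism between topologically proper $L$-stacks, hence finite. Let $L^\circ\subseteq L$ be the open locus where it is a closed immersion (Lemma \ref{openlocus}). An isomorphism between the two objects is a point of $L^\circ$ together with an isomorphism $u_*E\to E'$. By \ref{known}(1) this functor is affine over $L^\circ$.
\end{proof}

\section{Chow's lemma revisited}

In this section $X$ is a stack of finite type over a noetherian ring $R$, with quasi-compact and separated diagonal. We prove a form of Chow's lemma near the points with proper stabiliser. For algebraic spaces it goes back to \cite[5.7.13]{RG}. The first lemma is well known.

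\begin{lemma}\label{properpart}
Let $N$ be a separated algebraic space of finite type over a complete noetherian local ring. If the closed fibre $N_0$ is proper, then it lies in an open and closed subspace $N'$ that is proper.
\end{lemma}

\begin{proof}
The existence theorem \cite[V.6.3]{Knu} gives a proper closed subspace $N'$ with $N'_i=N_i$ for all $i$. By Krull's theorem the support of its ideal does not meet $N_0$. By properness it does not meet $N'$ either, so $N'$ is open.
\end{proof}

\begin{lemma}\label{dimension}
If $x\in|X|$ has a proper stabiliser of dimension $g$, then the stabiliser of every generisation $\eta$ of $x$ has dimension at least $g$.
\end{lemma}

\begin{proof}
After a base change we may assume that $R$ is a complete discrete valuation ring with algebraically closed residue field $k$, and that a section $\sigma\colon\Spec R\to X$ has image $\{\eta,x\}$. Let $U\to X$ be smooth of relative dimension $d$, with $U$ affine and with $x$ in the image. Then $N=U\times_{X,\sigma}\Spec R$ is smooth of relative dimension $d$ over $R$. The projection $\varphi\colon N\to U$ is a base change of the diagonal of $X$. It is therefore separated and of finite type, and its non-empty geometric fibres are torsors under the stabilisers.

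The closure of $\varphi(N_k)$ has dimension $d-g$. By Noether normalisation there are functions $f_1,\dots,f_{d-g}$ on $U$ whose common zeros on this closure form a finite set meeting $\varphi(N_k)$. Let $M\subseteq N$ be their zero locus. Its closed fibre is non-empty, proper, and of pure dimension $g$. Hence the $f_a$ and a uniformiser form a regular sequence along $M_k$, and $M$ is flat over $R$ along $M_k$.

The proper part $M'$ given by Lemma \ref{properpart} is then flat, so its generic fibre is proper of dimension $g$. As $U$ is affine, this generic fibre lies in finitely many fibres of $\varphi$.
\end{proof}

\begin{prop}\label{chow}
Let $\Sigma\subseteq|X|$ be a set of points with proper stabilisers. After replacing $X$ by an open neighbourhood of $\Sigma$, there are morphisms of finite type
$$X\xleftarrow{\ q\ }X'\xrightarrow{\ r\ }Y\xrightarrow{\ e\ }P,$$
where $q$ is representable, proper and surjective, $r$ is a proper gerbe, $Y$ is a scheme, $e$ is \'etale, and $P$ is projective over $R$.
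\end{prop}

\begin{proof}
Open substacks of $X'$ come from $Y$, so such a diagram can be restricted to any open substack of $X$. We may therefore treat the irreducible components separately, and assume that $X$ is integral. Let $I\to X$ be the inertia, which is separated and of finite type. Over a dense open $O\subseteq X$, the identity components of its fibres form an open and closed subgroup $G_O$ that is flat, of relative dimension $g$ say. Let $G$ be the schematic closure of $G_O$ in $I$.

We claim that $G\to X$ is proper near each $x\in\Sigma$. Let $A$ be the completed local ring of a smooth chart at a point over $x$. Lemma \ref{properpart} gives a proper, open and closed $I'\subseteq I_A$ containing the closed fibre. It contains the unit section, hence all identity components, hence $G_A$. The claim follows by flat descent and spreading out. We shrink $X$ so that $G\to X$ is proper.

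Next we flatten $G$. The subgroup $G_O$ defines a section over $O$ of the relative Hilbert space $H$ of $G\to X$, which is separated and locally of finite type over $X$. Let $\tilde X\subseteq H$ be the schematic closure of this section. On an affine smooth chart $U$ of $X$, the flattening theorem \cite[\S5.7]{RG} gives a blow-up $\tilde U\to U$, with centre outside $O$, over which the strict transform of $G$ is flat. The image of the induced map $\tilde U\to H_U$ is $\tilde X_U$. Thus $\tilde X\to X$ is representable, proper and birational.

The universal family $\tilde G\subseteq I\times_X\tilde X$ is proper and flat over $\tilde X$, so it is the schematic closure of $G_O$. Since $\tilde X\to X$ is separated, the inertia of $\tilde X$ is closed in $I\times_X\tilde X$, and therefore contains $\tilde G$. Moreover $\tilde G$ is a subgroup, because $G_O\times_OG_O$ is schematically dense in $\tilde G\times_{\tilde X}\tilde G$.

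Rigidification \cite[Theorem A.1]{AOV} now gives a gerbe $\tilde X\to\tilde Y$ that divides the automorphism groups by $\tilde G$. This gerbe is proper, as $\tilde G$ is proper. The stack $\tilde Y$ is of finite type, and its diagonal is quasi-compact and separated, as $\tilde G$ is closed in the inertia. The stabilisers at points of $\Sigma$ have dimension at most $g$ by Lemma \ref{dimension}, while the fibres of $\tilde G$ have dimension $g$. Hence $\tilde Y$ has finite stabilisers at all points of $|\tilde Y|=|\tilde X|$ over $\Sigma$. This is an open condition and $\tilde X\to X$ is closed. So after shrinking $X$ again, $\tilde Y$ has quasi-finite and separated diagonal. By \cite[Theorem 2.7]{EHKV} there is then a finite surjection $V\to\tilde Y$ from a scheme, which we may take to be integral.

Cover $V$ by finitely many non-empty affine opens $V_a$, and embed $V_a$ as an open subscheme of a projective scheme $P_a$. Let $P$ be the closure of $\bigcap V_a$ in $\prod P_a$, and let $Y$ be its closure in $V\times P$. Then $Y\to V$ is proper and surjective. The part of $Y$ over $V_a$ is the open subscheme $V_a\times_{P_a}P$ of $P$, so $Y\to P$ is \'etale. We take $X'=\tilde X\times_{\tilde Y}Y$.
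\end{proof}

\section{Algebraising formal families}

We can now show that formal families of locally embedded sheaves are effective.

\begin{thm}\label{existence}
Let $S=\Spec R$, with $R$ a complete noetherian local ring. Let $X\to S$ be of finite type, with quasi-compact and separated diagonal. Every compatible system of objects $\xi_i\in\LCoh{X}(R_i)$ comes from an object of $\LCoh{X}(R)$.
\end{thm}

\begin{proof}
The support of $\xi_0$ is unramified over $X$. Let $U\to X$ be its envelope. By \ref{conv}(1), the \'etale space in the triple describing $\xi_i$ is $U_i$. The stack $U$ satisfies the same hypotheses as $X$. Replacing $X$ by $U$, we may assume that $\xi_i=[X_i,E_i]$ for a compatible system of admissible sheaves $E_i$ on $X_i$.

Let $Z_i\subseteq X_i$ be the Fitting support of $E_i$. These closed substacks are compatible and proper. In particular the points of $Z_0$ have proper stabilisers. After shrinking $X$ around $Z_0$ we have a diagram as in Proposition \ref{chow}.

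\emph{The support on $X'$.} Since $r$ is a gerbe, we have $q^{-1}(Z_i)=r^{-1}(D_i)$ for a unique closed subscheme $D_i\subseteq Y_i$. It is proper by \ref{conv}(3), so the unramified map $D_i\to P_i$ is finite. By Grothendieck's existence theorem these maps come from a finite morphism $D\to P$. This morphism is unramified along the closed fibre, hence everywhere. By Corollary \ref{formalsections} it lifts to a map $D\to Y$ inducing the inclusions $D_i\subseteq Y_i$. Then $Z'=D\times_YX'$ is proper over $R$ and unramified over $X'$, and $Z'_i=q^{-1}(Z_i)$.

\emph{Descent.} The two pull-backs of $Z'$ to $X'\times_XX'$ are unramified, are proper over $R$, and have the same reductions. By Corollary \ref{formalsections} the identifications of the reductions come from a unique isomorphism. By uniqueness on the triple product, it satisfies the cocycle condition. Hence the envelope $(W',s')$ of $Z'\to X'$ carries a descent datum.

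Proper surjections of noetherian algebraic spaces are of effective descent for finitely presented \'etale morphisms \cite[\S5]{RydSub}. Working on smooth charts of $X$, we see that $(W',s')$ descends to a finitely presented \'etale $W\to X$ with a section $s$. Let $C\subseteq W$ be the reduced complement of $s(X)$, and let $J$ be its ideal. The map $Z'_{\mathrm{red}}\to C$ is proper and surjective, so $C$ is proper over $R$ by \ref{conv}(3).

By uniqueness of descent, $(W_i,s_i)$ is the envelope of $Z_i\to X_i$. We thus have compatible closed immersions $Z_i\subseteq W_i$, with inverse images $Z'_i\subseteq W'_i$. From now on we regard $E_i$ as a sheaf on $W_i$.

\emph{A uniform bound.} We claim that one power of $J$ vanishes on all the $Z_i$. Take a smooth surjection $\Spec A\to W$, and let $B_i$ be the quotient of $A$ defining the inverse image of $Z_i$. Then $B=\varprojlim B_i$ is a quotient of the $\mathfrak m$-adic completion of $A$, and $B/\mathfrak m^{i+1}B=B_i$. The algebraic space $V=\Spec B\times_WW'$ is proper and surjective over $\Spec B$. The inverse image of $Z'$ in $V$ contains every $V_i$, so it equals $V$ by Krull's theorem and properness. Hence $\Spec B$ maps into $|C|$. As $B$ is noetherian we get $J^NB=0$ for some $N$, which proves the claim.

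The $E_i$ are therefore sheaves on the proper stack defined by $J^N$. By the existence theorem for proper stacks \cite[Theorem 1.4]{Ols}, they are the reductions of a coherent sheaf $E$. It is flat over $R$ along the closed fibre by the local criterion, and so everywhere by properness. The object we seek is $[W,E]$.
\end{proof}

\section{Algebraicity of the stack of sheaves}

We first treat finitely presented stacks, and then pass to the general case by module restrictions.

\begin{prop}\label{fp}
Let $S$ be affine, and let $X\to S$ be of finite presentation with separated diagonal. Then $\LCoh{X}$ is an algebraic stack, locally of finite presentation over $S$.
\end{prop}

\begin{proof}
We may assume that $S$ is of finite type over $\ZZ$. Write $\mathscr C=\LCoh{X}$. We use Artin's criterion in the form \cite[Tag 07Y4]{Stacks}. We know that $\mathscr C$ is a stack with representable diagonal, and formal objects are effective by Theorem \ref{existence}. It remains to check that $\mathscr C$ is limit preserving, satisfies the Rim--Schlessinger condition, has finite-dimensional spaces of first order deformations and automorphisms, and satisfies openness of versality.

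\emph{Limits.} In a triple $(W,s,E)$ over an affine $T$, the pair $(W,s)$ is the envelope of the Fitting support of $E$. So $W$ is of finite presentation by \ref{envelope}, and so is $E$. Such data and their isomorphisms descend in filtered limits. So do flatness, properness of the Fitting support, and the equality of constructible sets in \ref{triples}.

\emph{Infinitesimal conditions.} Consider a push-out $T'=T_1\amalg_{T_0}T_2$ of spectra of Artin local rings, with $T_0\to T_2$ a thickening. Then $T_1\to T'$ is also a thickening. By \ref{conv}(1) the pairs $(W,s)$ glue uniquely, and flat coherent sheaves on them glue as usual. This is the Rim--Schlessinger condition. For a triple over a field, the first order automorphisms and deformations are $\operatorname{End}(E)$ and $\operatorname{Ext}^1_W(E,E)$. They are finite-dimensional, since every extension of $E$ by $E$ lives on the proper stack defined by $\ann(E)^2$.

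\emph{Openness of versality.} Let $\xi=(W,s,E)$ be an object over an affine scheme $T$ of finite type over $S$, versal at a finite type point $t$. Embed $T$ in $\mathbb A^N_S$ with ideal $J$, and let $T_1$ be defined by $J^2$. Let $W_1\to X_{T_1}$ be the \'etale extension of $W$, and let $I\subseteq\calO_{W_1}$ be the annihilator of $E$. The closed substack $Y\subseteq W_1$ defined by $I^2$ is proper over $T_1$. So $\mathscr M=\Coh{Y/T_1}$ is algebraic and locally of finite type, and $\xi$ factors as
$$T\xrightarrow{\ \sigma\ }\mathscr M\longrightarrow\mathscr C,$$
where $\sigma$ is given by $E$, and the second map is $G\mapsto[Y,G]$.

Let $B\subseteq B'$ be a thickening of affine $S$-schemes with ideal $K$ of square zero. Let $b\colon B\to T$ be a morphism, and let $\xi'\in\mathscr C(B')$ extend $b^*\xi$. We claim that $\xi'$ comes from a point $m'\in\mathscr M(B')$ extending $\sigma b$. Indeed, $b$ extends to a map $B'\to\mathbb A^N_S$, and this map factors through $T_1$. By \ref{conv}(1), the object $\xi'$ is given by a sheaf $E'$ on $W_1\times_{T_1}B'$. We have $IE'\subseteq KE'$, so $I^2E'=0$, and the claim follows.

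The projection $\pi\colon T\times_{\mathscr C}\mathscr M\to\mathscr M$ is representable and locally of finite type. Let $\delta=(\mathrm{id},\sigma)\colon T\to T\times_{\mathscr C}\mathscr M$. Since $\xi$ is versal at $t$, its base change $\pi$ is smooth at $\delta(t)$ \cite[Section 07XD]{Stacks}. Let $T^\circ$ be the inverse image under $\delta$ of the smooth locus of $\pi$. Suppose that $b$ maps into $T^\circ$. Then $m'$ lifts through $\pi$ to an extension of $\delta b$. Projecting to $T$, we get an extension $B'\to T^\circ$ of $b$ that induces $\xi'$. Thus $T^\circ\to\mathscr C$ is formally smooth, and $\xi$ is versal throughout $T^\circ$.
\end{proof}

\subsection{Module restrictions}
Let $S$ be affine, and let $h\colon X\to\bar X$ be an affine morphism, with $\bar X\to S$ as in Proposition \ref{fp}. We also write $h$ for its base changes. A support that is unramified over $X$ need not be unramified over $\bar X$. We therefore compare the two stacks of sheaves by a correspondence.

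Let $\mathscr V_h$ be the stack of triples $(\bar W,\bar s,E)$, where $\bar W\to\bar X_T$ is \'etale with a section $\bar s$, and $E$ is a quasi-coherent sheaf on $W=\bar W\times_{\bar X}X$, such that $(\bar W,\bar s,h_*E)$ is an object of $\LCoh{\bar X}$. Apply \ref{known}(3) and \ref{known}(4) on the Fitting support of $h_*E$. The first shows that $\mathscr V_h$ is affine over $\LCoh{\bar X}$, hence algebraic. The second shows that $E$ is admissible, so we have a map
$$\psi\colon\mathscr V_h\to\LCoh{X},\qquad(\bar W,\bar s,E)\mapsto[W,E].$$

\begin{prop}\label{smoothcorr}
The composition of $\psi$ with a smooth atlas of $\mathscr V_h$ is representable and smooth.
\end{prop}

\begin{proof}
It is representable by Corollary \ref{diagonal}. It suffices to show that $\psi$ is formally smooth and limit preserving on objects.

We begin with an observation. Let $T$ be affine, and let $\bar W\to\bar X_T$ be \'etale and finitely presented, with a section $\bar s$. The complement of $\bar s$ underlies a finitely presented closed substack $C$. Assume that $C$ is proper over $T$, as it is for objects of $\mathscr V_h$. Let $u\colon Z\to W$ be unramified, with $Z$ topologically proper over $T$ and with image over $|C|$. As $Z$ is quasi-compact, $u$ factors through the separated stack $h^{-1}(C')$, for some infinitesimal neighbourhood $C'$ of $C$. Hence $u$ is finite. If $u$ is a closed immersion and $G$ is admissible on $Z$, then $h_*u_*G$ is admissible by \ref{known}(4).

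Let $T\subseteq T'$ be a square-zero thickening of affine schemes. Let $v=(\bar W,\bar s,E)$ be an object over $T$, and let $(Z',E')$ extend $\psi(v)$ over $T'$. By \ref{conv}(1) the pair $(\bar W,\bar s)$ extends to $(\bar W',\bar s')$, and the inclusion $\Supp(E)\subseteq W$ extends to a map $u\colon Z'\to W'$. This is a closed immersion by \ref{conv}(2). By the observation $h_*u_*E'$ is admissible, and it has the same underlying support as $h_*E$. So $(\bar W',\bar s',u_*E')$ is the required lift.

Now let $T=\varprojlim T_\lambda$ be a filtered limit of affine schemes. Let $(Z,G)$ be an object of $\LCoh{X}$ over some $T_\alpha$, and let $v=(\bar W,\bar s,E)$ be an object over $T$ with $\psi(v)\cong[Z_T,G_T]$. Write $Z_\lambda$ and $G_\lambda$ for the ordinary base changes to $T_\lambda$. As above, $\Supp(E)\subseteq W$ extends to a closed immersion $u\colon Z_T\to W$.

For large $\lambda$ the data $(\bar W,\bar s,C)$ descend to $T_\lambda$, with $C_\lambda$ proper and complementary to $\bar s_\lambda$, and $u$ descends to an $X_{T_\lambda}$-morphism $u_\lambda\colon Z_\lambda\to W_\lambda$. The inverse image of $\bar s_\lambda$ in $Z_\lambda$ is quasi-compact and becomes empty in the limit, so we may assume that it is empty. By the observation $u_\lambda$ is then finite. The open set given by Lemma \ref{openlocus} contains the image of $T$, so $u_\lambda$ is a closed immersion after increasing $\lambda$. Then $h_*u_{\lambda*}G_\lambda$ is admissible. Its support is constructible and equals $|C|$ in the limit, so it equals $|C_\lambda|$ for large $\lambda$. The triple $(\bar W_\lambda,\bar s_\lambda,u_{\lambda*}G_\lambda)$ descends $v$ and maps to $[Z_\lambda,G_\lambda]$.
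\end{proof}

\subsection{Finite length}
We let $\LCohn{X}$ be the substack of those $(Z,E)$ for which $Z\to T$ is affine and the direct image of $E$ is locally free of rank $n$. The support is then integral over $T$, and it is finite if $X\to S$ is locally of finite type.

\begin{thm}\label{cohthm}
If $X\to S$ satisfies $(\Delta)$, then $\LCoh{X}$ is an algebraic stack, which is locally of finite presentation if $X$ is. If $X$ is any algebraic space over $S$, then $\LCohn{X}$ is an algebraic stack, and it is open in $\LCoh{X}$.
\end{thm}

\begin{proof}
We may assume that $S$ is affine. The diagonal is representable, so we need only show that every object $\xi=(Z,E)$ over an algebraically closed field $k$ lies in the image of a smooth morphism from a scheme.

The support $Z$ is of finite type over $k$. Indeed, on an affine chart $\Spec B$ the sheaf $E$ is a faithful $B$-module $M$ that is finite over a polynomial ring $A$. So $B\subseteq\operatorname{End}_A(M)$ is finite over $A$.

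Suppose first that $X$ is quasi-compact, with quasi-compact and separated diagonal. Write $X=\varprojlim X_\lambda$ as in \ref{conv}(4). The stacks $Z\times_{X_{\lambda,k}}Z$ form a decreasing family of closed substacks of a noetherian stack, with intersection $Z\times_{X_k}Z$. The family is stationary, so $Z\to X_{\lambda,k}$ is unramified for some $\lambda$. Let $(\bar W,\bar s)$ be its envelope, and let $h\colon X\to X_\lambda$ be the projection. The induced map $u\colon Z\to W$ is a closed immersion, and $(\bar W,\bar s,u_*E)$ is a point of $\mathscr V_h$ over $\xi$. Proposition \ref{smoothcorr} now applies.

Under $(\Delta)$, the image of $Z$ is covered by finitely many quasi-compact opens $U_a\subseteq X$ with quasi-compact and separated diagonal. As $Z$ is noetherian, there are quasi-compact opens $V_{ab}=V_{ba}\subseteq U_a\cap U_b$ having the same inverse image in $Z$ as $U_a\cap U_b$. We take $V_{aa}=U_a$. Replace $V_{ab}$ by the union, over all chains of indices, of the sets
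$$V_{aa_1}\cap V_{a_1a_2}\cap\dots\cap V_{a_rb}.$$
There are finitely many such sets. Each is quasi-compact, since every successive intersection takes place inside one quasi-separated $U_{a_l}$. We now have $V_{ab}\cap V_{bc}\subseteq V_{ac}$, so the $U_a$ glue along the $V_{ab}$ to a stack $X'$ that is \'etale over $X$. The stack $X'$ is quasi-compact and quasi-separated. Its inertia, and hence its diagonal, is separated. Since $Z$ lifts to $X'$, we conclude by the first case and Proposition \ref{push}. If $X$ is locally of finite presentation, then Proposition \ref{fp} applies directly to $X'$.

Finally let $X$ be any algebraic space, and let $Y\to X$ be \'etale with $Y$ affine. The support of an object of $\LCoh{Y}$ is finite over $Y_T$, hence affine over $T$. Its direct image on $T$ is finite locally free by \ref{known}(4). So $\LCohn{Y}$ is open in the algebraic stack $\LCoh{Y}$, and it is \'etale over $\LCoh{X}$ by Proposition \ref{push}. The support of a $k$-point of $\LCohn{X}$ is a finite $k$-scheme, and therefore lifts to some such $Y$. Thus $\LCohn{X}$ is the union of the open images of the stacks $\LCohn{Y}$.
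\end{proof}

\section{Representability of Quot functors}

\subsection{The two Quot functors}
Let $F$ be a quasi-coherent sheaf on $X$. A $T$-valued point of $\LQuot$ is a locally embedded sheaf $(j\colon Z\to X_T,E)$ together with a surjection $j^*F_T\to E$. We let $\LQuotn$ be the inverse image of $\LCohn{X}$.

Grothendieck's functor $\Quot$, in the generality of \cite{HR15}, sends $T$ to the set of admissible quotients of $F_T$. It is the substack of $\LQuot$ where $j$ is a closed immersion. Its intersection with $\LQuotn$ is $\Quotn{n}$. This is the functor of \cite{Skj}, where finite support is to be read as integral support when $X\to S$ is not locally of finite type.

\begin{thm}\label{quotthm}
If $X\to S$ satisfies $(\Delta)$, then $\LQuot$ is a Deligne--Mumford stack. It is locally of finite presentation over $S$ if $X$ is and $F$ is finitely presented. If $X$ is any algebraic space, then $\LQuotn$ is a Deligne--Mumford stack. In all cases, for a thickening $T\subseteq T'$, an object over $T'$ lies in $\Quot$ if and only if its restriction to $T$ does.
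\end{thm}

\begin{proof}
For a locally embedded sheaf $(Z,E)$ over $T$, the maps $j^*F_T\to E$ are parametrised by an affine $T$-scheme, by \ref{known}(2). Under the finiteness assumptions this scheme is of finite presentation, as we can compute it on the Fitting support. The cokernel of the universal map is of finite type and $Z\to T$ is universally closed, so surjectivity is an open condition. Algebraicity therefore follows from Theorem \ref{cohthm}.

An isomorphism between two objects is determined by the map of supports, because it is compatible with the surjections. The functor of isomorphisms is thus a subfunctor of the unramified space $L$ in the proof of Corollary \ref{diagonal}. Hence the diagonal is unramified, and the stacks are Deligne--Mumford. The last assertion follows from \ref{conv}(2).
\end{proof}

\begin{cor}\label{abstract}
Let $X\to S$ be quasi-compact, with quasi-compact and separated diagonal, and let $\mathscr U\subseteq\LQuot$ be an open substack. Then $\Quot\cap\mathscr U$ is an algebraic space if and only if it is open in $\mathscr U$.
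\end{cor}

\begin{proof}
An open substack without non-trivial automorphisms is an algebraic space. Conversely, the inclusion is a formally \'etale monomorphism. It is also limit preserving. Indeed, $j$ is a morphism of finite type between quasi-compact and quasi-separated stacks, so if it becomes a closed immersion in a filtered limit, then it does so at a finite stage \cite[Tag 0GTB]{Stacks}. If the source is an algebraic space, the inclusion is therefore an \'etale monomorphism.
\end{proof}

\subsection{The graph}
Let $\PP(F)=\operatorname{Proj}(\operatorname{Sym}F)$, and let
$$\Gamma\colon\PP(F)\to\PP(F)\times_SX$$
be the graph of $\PP(F)\to X$. It is a base change of the diagonal of $X$, so it is proper when $X\to S$ is separated. When $X$ is an algebraic space, $\Gamma$ is proper if and only if it is a closed immersion.

\begin{prop}\label{sufficient}
Assume that $\Gamma$ is proper. If $X\to S$ satisfies $(\Delta)$, then $\Quot$ is an algebraic space, separated over $S$. If $X$ is any algebraic space, then the same holds for $\Quotn{n}$.
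\end{prop}

\begin{proof}
Consider an object $j^*F_T\to E$ of $\LQuot$. The surjection gives a map $\PP(E)\to\PP(F)$ over $X$. In the composition
$$\PP(E)\to\PP(E)\times_SX\to X_T$$
the first map is a base change of $\Gamma$, and the second is a base change of $\PP(E)\to T$. Both are universally closed. Since $\PP(E)\to Z$ is surjective, $j$ is universally closed. It is also separated, because $Z\to T$ and the diagonal of $X$ are separated. Hence $j$ is finite, and Lemma \ref{openlocus} shows that $\Quot$ is open in $\LQuot$. Representability follows from Theorem \ref{quotthm}.

Two quotients $E$ and $E'$ of $F_T$, with kernels $K$ and $K'$, agree exactly where the maps $K\to E'$ and $K'\to E$ vanish. This is a closed condition, by \ref{known}(2) applied on the two supports.
\end{proof}

\begin{lemma}\label{valuation}
Let $X\to S$ be a quasi-separated morphism of algebraic spaces. Let $Q$ be $\Quot$ or $\Quotn{n}$, and assume that $Q$ is an algebraic space. Let $V$ be a complete valuation ring of rank one over $S$, with algebraically closed fraction field. If the closed fibre of $a\in\LQuot(V)$ lies in $Q$, then $a\in Q(V)$.
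\end{lemma}

\begin{proof}
Let $\pi\in V$ be a non-zero non-unit. Each $\Spec(V/\pi^i)$ is a thickening of the closed point, so the reductions $a_i$ lie in $Q$ by Theorem \ref{quotthm}. The residue field is algebraically closed. Hence the $a_i$ lift compatibly to an affine \'etale chart of $Q$, and they are the reductions of some $a'\in Q(V)$.

Now lift the common closed fibre of $a$ and $a'$ to an affine \'etale chart of $\LQuot$. As $V$ is henselian, $a$ and $a'$ lift to this chart. The two lifts agree modulo every $\pi^i$, so they are equal.
\end{proof}

\begin{thm}\label{criterion}
Let $X\to S$ be a quasi-separated morphism of algebraic spaces, and $F$ a quasi-coherent sheaf on $X$. The following are equivalent.
\begin{enumerate}
\item $\Quot$ is an algebraic space.
\item $\Quotn{n}$ is an algebraic space for every $n$.
\item $\Quotn{1}$ is an algebraic space.
\item $\Gamma\colon\PP(F)\to\PP(F)\times_SX$ is a closed immersion.
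\end{enumerate}
These spaces are then separated over $S$. If $S$ is the spectrum of a field, the conditions hold as soon as $\Quotn{n}$ is an algebraic space for one $n\geq1$.
\end{thm}

\begin{proof}
By Proposition \ref{sufficient}, condition (4) implies the others and gives separatedness. Assume that (4) fails. The map $\Gamma$ is a monomorphism of finite type, so it violates the valuative criterion for properness. There is thus a valuation ring $V$ over $S$ with fraction field $K$, a point $a\in\PP(F)(V)$ with image $x\in X(V)$, and a point $y\in X(V)$, such that $x_K=y_K$ and $x\neq y$.

We first arrange that $V$ is as in Lemma \ref{valuation}. The equaliser $N\to\Spec V$ of $x$ and $y$ is a monomorphism of finite type between schemes. Let $N'$ be the reduced closure of $\Spec K$ in $N$. Its affine opens are spectra of finitely generated $V$-subalgebras of $K$, and these are localisations of $V$ at one element. So $N'=\Spec V[1/\pi]$ for a non-zero non-unit $\pi$. Put $\mathfrak q=\sqrt{\pi V}$ and $\mathfrak p=\bigcap_i\pi^iV$. Then $(V/\mathfrak p)_{\mathfrak q}$ has rank one, and $x$ and $y$ agree at its generic point. They do not agree on the whole ring, since $N'$ is closed in $N$ and has no point over $\mathfrak q$. We replace $V$ by a complete rank one extension of this ring with algebraically closed fraction field.

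The point $a$ is an object of $\LQuot(V)$ of length one, whose support is the graph $\Spec V\to X_V$ of $x$. A rational point of a quasi-separated algebraic space over a field is a closed immersion. So the closed fibre of $a$ lies in $\Quotn{1}$. If (1) or (3) held, then Lemma \ref{valuation} would show that the graph of $x$ is closed. Then $N$ would be closed in $\Spec V$, and $x=y$. Hence (1), (2) and (3) all fail.

Suppose in addition that $S=\Spec k$, and let $\bar k\subseteq V$ be the algebraic closure of $k$. The point $x_K$ does not come from $X(\bar k)$, for otherwise $x$ and $y$ would both factor through the same closed rational point of $X_{\bar k}$. So $x_K$ has infinitely many conjugates under $\operatorname{Aut}(K/\bar k)$, as one sees on an affine \'etale chart, whose fibres are finite. Representability and the failure of (4) both persist under extension of the ground field. Replacing $k$ by $K$, we may therefore assume that $\PP(F)(k)\to X(k)$ has infinite image.

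Choose $V$, $a$, $x$ and $y$ anew. Add to $a$ a further $n-1$ constant points of $\PP(F)(k)$, whose images in $X$ differ from each other and from the closed fibre of $x$. This gives an object of $\LQuotn(V)$, supported on $n$ copies of $\Spec V$, whose closed fibre lies in $\Quotn{n}$. If $\Quotn{n}$ were an algebraic space, Lemma \ref{valuation} would again force the graph of $x$ to be closed.
\end{proof}

\begin{rem}
Let $F$ be of finite type, with support $Y$. Then $\PP(F)\to\PP(F)\times_SY$ is the base change of the diagonal of $Y$ along a proper surjection. So condition (4) says that $Y\to S$ is separated.

For general $F$ the condition is weaker. Let $X$ be the line over $k$ with two origins $o_1$ and $o_2$, let $\iota\colon\mathbb G_m\to X$ be the inclusion, and let
$$F=\iota_*\calO_{\mathbb G_m}\oplus k(o_1)\oplus k(o_2).$$
Every fibre of $F$ is non-zero. Nevertheless $\PP(F)=\mathbb G_m\amalg\{o_1\}\amalg\{o_2\}$ has closed graph, so $\Quot$ is a separated algebraic space.
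\end{rem}

\begin{rem}
Properness of $\Gamma$ is not necessary outside the setting of Theorem \ref{criterion}. Neither the algebraic space $\mathbb A^1_{\mathbb C}/\ZZ$ nor the stack $B\mathbb G_m$ has a non-empty proper closed substack, over any field. So their Hilbert functors are represented by a point. For quasi-compact stacks Corollary \ref{abstract} gives an exact criterion, but a less explicit one.
\end{rem}

We end by showing that both parts of $(\Delta)$ are needed in Theorems \ref{cohthm} and \ref{quotthm}. In the two examples we have $R=\mathbb C[[t]]$, $S=\Spec R$ and $F=\calO_X$, and every $X_i$ is proper and flat over $R_i$. If $\LCoh{X}$ or $\LQuot$ were algebraic, then the system $(X_i,\calO_{X_i})$ would come from an object $(Z,E)$ over $R$. As $E$ is flat and faithful, $Z$ would be flat and proper over $R$.

\begin{ex}\label{tate}
Let $Y$ be the $R$-scheme used to construct the Tate curve \cite[VII]{DR}. Its generic fibre is $\mathbb G_m$, and its closed fibre is an infinite chain of lines. Multiplication by $t^2$ generates a free action of $\ZZ$. The algebraic space $X=Y/\ZZ$ has proper and flat reductions, and its diagonal is separated but not quasi-compact.

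The generic fibre of $Z$ would be a proper curve, unramified over $\mathbb G_m/\ZZ$. The normalisation $C$ of one of its components has $H^1_{\text{\'et}}(C,\ZZ)=0$. So $C\to\mathbb G_m/\ZZ$ would lift to $\mathbb G_m$ and be constant, a contradiction.
\end{ex}

\begin{ex}\label{BG}
Let $G$ be $\Spec R$ with its closed point doubled, viewed as an \'etale group scheme with closed fibre $\ZZ/2$. The diagonal of $X=BG$ is quasi-compact but not separated, and $X_i=B(\ZZ/2)$ over $R_i$. The map $Z\to X$ would be unramified and flat, hence \'etale. The inertia of $Z$ would then be \'etale and proper, hence of locally constant order. But it would have order two on the closed fibre, and order one on the dense generic fibre.
\end{ex}

\end{document}
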